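# Light pseudoscalars in $Zh$ production at the LHC: the spin-0 amplitude and a bound for arbitrary doublet–singlet sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudoscalar Higgs boson contributes to $gg\to Zh$ and interferes with the Standard Model (SM) top-quark loops. We control this interference analytically, for any CP-conserving sector of doublets and singlets. We derive a manifestly positive representation of the one-loop spin-0 amplitude below the $t\bar t$ threshold, and its absorptive part above it in closed form, keeping all masses. It follows that, if the pseudoscalars are lighter than $m_Z+m_h$, the leading-order cross section equals $\kappa_t^2$ times the SM one, up to a remainder that we bound explicitly. The bound holds for every non-increasing gluon luminosity and any number of pseudoscalars. For the two-doublet explanation of the 95 GeV di-photon excess, a recent study found an increase of the $pp\to Zh$ rate of below 1%. We find instead a deficit of up to 6.6%. We also revise the limits on heavier pseudoscalars.

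## 1 Introduction

The Higgs boson $h$ found at the LHC [1] has couplings close to their SM values, but it may belong to a larger scalar sector. Any additional doublet brings a pseudoscalar, the simplest case being the Two Higgs Doublet Model (2HDM) [2]. Such a state could be light. ATLAS and CMS both see a di-photon excess near 95 GeV [3], which can be attributed to the pseudoscalar of the 2HDM type I [4]. We call this state $A_{95}$.

Dutta, Ferreira and Heinemeyer [5] recently added $\sigma(gg\to A\to Zh)$ to the SM $Zh$ cross section in the 2HDM and in its extension by a complex singlet (2HDMS). They concluded that the $A_{95}$ raises the rate by at most 8 fb, and that the measured rate excludes parts of the parameter space for heavier pseudoscalars.

The SM process $gg\to Zh$ [6] has the same initial and final states, so the two amplitudes interfere. This is well known. The 2HDM amplitude is given in Ref. [7] and has been integrated numerically in Refs. [8–10]. The closest recent work is that of Djouadi and Ellis [11], who study heavy MSSM resonances by replacing the $Z$ with its Goldstone boson and evaluating the spin-0 part of the box numerically. They also use a coupling sum rule to isolate a single pole in $gg\to VV$. The Goldstone approximation is not reliable near the $Zh$ threshold, where the mass of a light pseudoscalar matters most.

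Here we keep $m_Z$, $m_h$ and $m_t$ exact and treat all doublet–singlet models at once. Let $\kappa_t$ be the top Yukawa modifier of $h$, and let $x_a$ be the product of the top and $Zh$ coupling modifiers of a pseudoscalar of mass $m_a$. Let $\mu_{gg}$ be the leading-order (LO) hadronic $gg\to Zh$ cross section divided by its SM value, and $s_0=(m_Z+m_h)^2$. If every pseudoscalar with $x_a\neq0$ has $m_a^2<s_0$, we show that

$$
\Big|\sqrt{\mu_{gg}}-|\kappa_t|\Big|\;\le\;1.3\sum_a |x_a|\,\frac{m_a^2}{s_0-m_a^2}\,. \tag{1}
$$

The parton densities enter only through the assumption that the gluon luminosity does not increase with the invariant mass. The collider energy can be anything up to 400 TeV. To our knowledge, Eq. (1) and the two formulas behind it, Eqs. (11) and (13), are new.

On the experimental side we follow Ref. [5] and use $\sigma(pp\to Zh)=0.80\pm0.14$ pb, with a projected HL-LHC precision of 7%. The SM rate at 13 TeV is 884 fb [12]. Gluon fusion accounts for $\sigma_{gg}^{\rm SM}=123$ fb of it, and the remainder is $\sigma_{q\bar q}^{\rm SM}=761$ fb. We set $m\equiv m_t=172.5$ GeV, $m_h=125$ GeV and $m_Z=91.19$ GeV, take the $Z$ on shell and neglect the bottom mass. All numbers are either quoted or obtained by evaluating the formulas shown.

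Sect. 2 introduces the models, and Sect. 3 contains the proof of Eq. (1). The $A_{95}$ is analyzed in Sect. 4, other masses in Sect. 5 and distributions in Sect. 6. We conclude in Sect. 7. Two calculations are given in the appendices.

## 2 Model realizations

### 2.1 Any number of doublets and singlets

Write the neutral components of the doublets as $(v_k+\rho_k+i\eta_k)/\sqrt2$, with real $v_k$, and put $n_k=v_k/v$, where $v=246$ GeV. The top quark couples with strength $m/v$ to $y\cdot\rho$ and, through $i\gamma_5$, to $y\cdot\eta$. Here $y$ is a real vector with $y\cdot n=1$. The $Z$ couples to $\sum_k(\rho_k\partial\eta_k-\eta_k\partial\rho_k)$. Singlets enter only through mixing:

$$
\rho_k=u_kh+\dots,\qquad \eta_k=n_kG^0+\sum_aO_{ka}A_a ,\qquad nn^T+OO^T=\mathbb 1 .
$$

The last relation is the orthogonality of the CP-odd mixing matrix. The coupling modifiers are

$$
\kappa_V=u\cdot n,\qquad \kappa_t=u\cdot y,\qquad \xi_a^t=(O^Ty)_a,\qquad \xi_a^{Zh}=(O^Tu)_a .
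$$

In this normalization the Goldstone boson $G^0$ has $\xi^t=1$ and $\xi^{Zh}=\kappa_V$. With $x_a=\xi_a^t\xi_a^{Zh}$, orthogonality gives

$$
\sum_a x_a=\kappa_t-\kappa_V . \tag{2}
$$

This is one of the known unitarity sum rules [13].

### 2.2 The 2HDM and the 2HDMS

In the 2HDM of any Yukawa type there is one pseudoscalar. With $c=\cos(\beta-\alpha)$,

$$
x=c\cot\beta,\qquad \kappa_V=\sqrt{1-c^2},\qquad \kappa_t=\kappa_V+x . \tag{3}
$$

In the 2HDMS, the two pseudoscalars share the sum (2) in proportion to their doublet fractions. Hence $x_1$ and $x_2$ have the same sign, and $|x_1|+|x_2|=|\kappa_t-\kappa_V|$.

## 3 Pseudoscalar contributions to $Zh$ production

### 3.1 Structure of the amplitude

We work in the Landau gauge. The $Z$-exchange triangle then vanishes by the Landau–Yang theorem [14]. The SM amplitude is $\mathcal M_{\rm SM}=\mathcal T+\mathcal B$, where $\mathcal T$ is the Goldstone-exchange triangle and $\mathcal B$ is the box.

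A pseudoscalar diagram differs from $\mathcal T$ only in its couplings and its propagator. With $s=m_{Zh}^2$,

$$
\mathcal M=\kappa_t\mathcal B+\Big(\kappa_V+\sum_a\frac{x_a\,s}{s-m_a^2}\Big)\mathcal T .
$$

Inserting Eq. (2) gives

$$
\mathcal M=\kappa_t\,\mathcal M_{\rm SM}+P(s)\,\mathcal T,\qquad P(s)=\sum_a\frac{x_a\,m_a^2}{s-m_a^2}. \tag{4}
$$

Light pseudoscalars therefore restore the SM balance between triangle and box. To bound the remainder $P\mathcal T$ relative to $\mathcal M_{\rm SM}$, we need a lower bound on the SM amplitude, in which $\mathcal T$ and $\mathcal B$ partly cancel.

We use the notation

$$
z=m_Z^2,\quad w=m_h^2,\quad \Sigma=s-z-w,\quad \lambda=\Sigma^2-4zw,\quad \nu=z+w-\frac{(z-w)^2}{s}.
$$

In the physical region $0<\nu<z+w$. The other invariants are $t,u=(-\Sigma\pm\sqrt\lambda\cos\theta)/2$, which are both negative, and $N=tu-zw=\frac14\lambda\sin^2\theta$. Brackets $\langle\cdots\rangle$ denote the average over $\cos\theta$.

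The triangle requires equal gluon helicities and a longitudinal $Z$, and it does not depend on $\theta$. It is proportional to

$$
F_\triangle=\begin{cases}\dfrac{4m^2}{s}\arcsin^2\dfrac{\sqrt s}{2m}, & s\le4m^2,\\[2mm] -\dfrac{m^2}{s}(L-i\pi)^2, & s>4m^2,\end{cases}\qquad L=\ln\frac{1+\beta_t}{1-\beta_t},\quad \beta_t=\sqrt{1-\frac{4m^2}{s}} . \tag{5}
$$

Let $\Phi(s)$ be the angular average of $\mathcal M_{\rm SM}$ in this helicity channel, in the normalization where $\mathcal T$ is $F_\triangle$. Let $\|\cdot\|^2$ denote the hadronic cross section of an amplitude.

The partonic cross section of $\mathcal T$ is proportional to $\lambda^{3/2}|F_\triangle|^2/s^2$. One factor $\lambda$ comes from the $G^0Zh$ vertex, and $\sqrt\lambda/s^2$ from phase space and flux. Therefore

$$
\|P\mathcal T\|^2=\int ds\,W|PF_\triangle|^2,\qquad \|\mathcal M_{\rm SM}\|^2\ge\int ds\,W|\Phi|^2,\qquad W=\mathcal L(s)\,k(s). \tag{6}
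$$

Here $k=\lambda^{3/2}/s^3$, and $\mathcal L$ is the gluon luminosity per unit $\ln s$, multiplied by $\alpha_s^2$ and a constant. The inequality holds because the other helicities and partial waves add incoherently. The complete LO cross section is

$$
\sigma_{gg}=\kappa_t^2\|\mathcal M_{\rm SM}\|^2+\int ds\,W\Big[2\kappa_t\,{\rm Re}\big(\Phi^*F_\triangle P\big)+|F_\triangle P|^2\Big]. \tag{7}
$$

### 3.2 The spin-0 wave below the top threshold

Let $\int d\alpha$ run over $\alpha_i\ge0$ with $\sum_{i=1}^4\alpha_i=1$, a region of volume $1/6$. Define

$$
Q=s\alpha_1\alpha_3+t\alpha_2\alpha_4+z\alpha_3\alpha_4+w\alpha_4\alpha_1,\qquad Q'=t\alpha_1\alpha_3+u\alpha_2\alpha_4+z\alpha_2\alpha_3+w\alpha_4\alpha_1,
$$

$$
D=\int\frac{d\alpha}{(m^2-Q)^2},\qquad D'=\int\frac{d\alpha}{(m^2-Q')^2},\qquad E=\int\frac{d\alpha\;\alpha_4}{(m^2-Q)^2}. \tag{8}
$$

Let $I_i$ be the integral of $1/(m^2-Q)$ over the face $\alpha_i=0$. The $I_i$ are minus the usual three-point functions, and $F_\triangle=2m^2I_4$.

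The box in our helicity channel is proportional to $F^0_{++}+(t\leftrightarrow u)$. In the present notation, Eq. (B.8) of Ref. [7] reads

$$
F^0_{++}=2s\Sigma I_4+2\nu\big[(t-z)I_1+(t-w)I_3\big]+(\nu N-2m^2\lambda)D'-4(szw+m^2\lambda)D . \tag{9}
$$

The spin-0 wave is then

$$
\Phi=F_\triangle-\frac{m^2}{\lambda}\langle F^0_{++}\rangle . \tag{10}
$$

We derive the coefficient in Eq. (10) in Appendix B. Its modulus agrees with Ref. [7] for gluon helicities $\pm1$. Read literally, Eqs. (6) and (8) of that paper give the opposite sign. Ours is the destructive sign found in Refs. [8, 9].

Eq. (10) contains large cancellations and a spurious pole at $\lambda=0$. Appendix A removes both, with the result

$$
\boxed{\;\Phi=m^2\Big\langle(4m^2-z-w)\,D+\Big(2m^2-\frac\nu4\sin^2\theta\Big)D'+\frac\nu4\sin^2\theta\,\big(s\,\partial_tD+4E\big)\Big\rangle\;} \tag{11}
$$

For $s_0\le s\le4m^2$ the denominators in Eq. (8) are positive almost everywhere, because

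$$
Q\le m^2(1-\alpha_4)^2+w\,\alpha_4(1-\alpha_4)\le m^2,\qquad Q'\le\frac{z+w}{4}<m^2 .
$$

Also $\partial_tD=2\int d\alpha\,\alpha_2\alpha_4/(m^2-Q)^3>0$. Every term in Eq. (11) is therefore positive. As a check, expanding in $1/m^2$ gives $\Phi=1+O(m^{-4})$, in agreement with the absence of a $1/m_t^2$ term noted in Ref. [15].

We now drop the last term of Eq. (11) and apply Jensen's inequality to the other two. The mean of $\alpha_i\alpha_j$ for $i\ne j$ is $1/20$, and $\langle t\rangle=-\Sigma/2$, $\langle\sin^2\theta\rangle=2/3$. With $\hat s=s/m^2$ and $r=(z+w)/m^2=0.8045$,

$$
\Phi\ge g(\hat s)=\frac{4-r}{6}\Big(1-\frac{\hat s+3r}{40}\Big)^{-2}+\frac{2-r/6}{6}\Big(1+\frac{\hat s-2r}{20}\Big)^{-2}.
$$

The function $g$ is convex. At the $Zh$ threshold, $\hat s=1.571$, we have $g=0.657+0.312$ and $g'=0.0365-0.0313>0$. So $g$ increases, and

$$
\Phi(s)>0.96\qquad\text{for } s_0\le s\le4m^2 . \tag{12}
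$$

### 3.3 The spin-0 wave above the top threshold

The $t\bar t$ cut, computed in Appendix B, gives ${\rm Im}\,\Phi=\rho\,{\rm Im}\,F_\triangle$ with

$$
\boxed{\;\rho=\frac1\Sigma\Big[4m^2-z-w+4\Big(m^2+\frac{szw}{\lambda}\Big)\big(\mathcal A-1\big)\Big]\;},\qquad \mathcal A=\frac{{\rm artanh}\,\chi}{\chi},\quad \chi=\frac{\beta_t\sqrt\lambda}{\Sigma}. \tag{13}
$$

Since $\mathcal A\ge1$, the box never cancels the absorptive part of the triangle. Using $|\Phi|\ge{\rm Im}\,\Phi$ and Eq. (5),

$$
\frac{|F_\triangle|}{|\Phi|}\le\frac{\Sigma}{4m^2-z-w}\;\frac{\pi^2+L^2}{2\pi L}\qquad\text{for } s>4m^2. \tag{14}
$$

### 3.4 Bound on the cross section

We can now prove Eq. (1). Put $\epsilon=\sum_a|x_a|m_a^2/(s_0-m_a^2)$. Since $s/(s-m_a^2)$ decreases with $s$, we have $|P(s)|\le\epsilon\,s_0/s$. The triangle inequality applied to Eq. (4) gives

$$
\big|\,\|\mathcal M\|-|\kappa_t|\,\|\mathcal M_{\rm SM}\|\,\big|\le\|P\mathcal T\| .
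$$

By Eq. (6), it suffices to show that

$$
\int ds\;\mathcal L\,k\,\big(1.3^2\,|\Phi|^2-b^2\big)\ge0,\qquad b(s)=\frac{s_0}{s}|F_\triangle| . \tag{15}
$$

We divide the integral into three regions.

**(i) $\sqrt s\le345$ GeV.** Here $F_\triangle$ is a positive superposition of functions $1/(m^2-s\alpha_1\alpha_3)$, so $b$ is log-convex. On any interval it is therefore largest at an endpoint. Eq. (5) gives $b=1.168$, $0.811$ and $0.969$ at $\sqrt s=\sqrt{s_0}$, 280 GeV and 345 GeV, respectively.

Since $1.168<1.3\times0.96$, the integrand of Eq. (15) is non-negative throughout this region. Between 280 and 345 GeV, the bracket exceeds $(1.3\times0.96)^2-0.97^2>0.616$.

**(ii) $362\ {\rm GeV}\le\sqrt s\le400$ TeV.** Here $0.625\le L\le15.5$, so $(\pi^2+L^2)/(2\pi L)\le2.62$. Also $s_0/(4m^2-z-w)<0.492$ and $\Sigma<s$. Eq. (14) gives $b/|\Phi|<1.29$, and the integrand is again non-negative.

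**(iii) $345\ {\rm GeV}<\sqrt s<362$ GeV.** Since $s=4m^2\cosh^2(L/2)$, we have $b\propto(\pi^2+L^2)/\cosh^4(L/2)$. This is largest at $L=0$, so the bracket is at least $-0.97^2>-0.941$.

The possible negative contribution from (iii) is outweighed by the interval 280–345 GeV. The function $k$ increases, with $k>0.251$ at 280 GeV and $k<0.510$ at 362 GeV, while $\mathcal L$ does not increase. The two intervals together thus contribute at least

$$
\mathcal L(4m^2)\,\big[0.616\times0.251\times40625-0.941\times0.510\times12019\big]\ {\rm GeV}^2 .
$$

The bracket exceeds $6280-5770>0$. This proves Eq. (15), and hence Eq. (1).

## 4 Analysis for the $A_{95}$

For one pseudoscalar of mass 95 GeV, Eq. (1) becomes

$$
\big|\sqrt{\mu_{gg}}-|\kappa_t|\big|\le0.32\,|x| . \tag{16}
$$

### 4.1 A sharper range at 13 TeV

Published cross sections narrow this range at the LHC. Without pseudoscalar exchange, the 13 TeV rate is proportional to $2.46\kappa_V^2+0.46\kappa_t^2-1.90\kappa_V\kappa_t$ [16]. We normalize this to one in the SM and call it $\mu_{gg}^\kappa$.

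Let $(\cdot,\cdot)$ be the real scalar product associated with $\|\cdot\|$. In units of the SM rate, the coefficients give

$$
a=\|\mathcal T\|^2=2.41,\qquad p=(\mathcal T,\mathcal M_{\rm SM})=1.48,\qquad q=\sqrt{a-p^2}<0.5 .
$$

The normalized overlap is $p/\sqrt a=0.95$. The SM amplitude is thus nearly parallel to that of a light pseudoscalar, and the interference is close to maximal.

Write $P=xf$, where $f=m_A^2/(s-m_A^2)$ lies between 0 and $f_0=0.24$. Then

$$
\mu_{gg}=\kappa_t^2+2\kappa_t\,x\,\eta+x^2\zeta,\qquad \eta=(\mathcal M_{\rm SM},f\mathcal T),\quad \zeta=\|f\mathcal T\|^2 . \tag{17}
$$

Let a bar denote the mean with weight $W|F_\triangle|^2$. From $f^2\le f_0f$ we get $\zeta\le af_0\bar f$ and $\|(f-\bar f)\mathcal T\|^2\le a\bar f(f_0-\bar f)$. The component of $\mathcal M_{\rm SM}$ orthogonal to $\mathcal T$ has norm $q/\sqrt a$. The Cauchy–Schwarz inequality therefore gives

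$$
|\eta-p\bar f|\le q\sqrt{\bar f\,(f_0-\bar f)} . \tag{18}
$$

The pure pseudoscalar cross section $\sigma_A=x^2\|(1+f)\mathcal T\|^2$ is tabulated in Ref. [5], and it is convex in $m_A^2$. At LO and $x=0.1$ it is 2.19 fb for 95 GeV and 2.48 fb for 135 GeV. Convexity gives $\sigma_A(0)\ge1.90$ fb. Hence $(1+\bar f)^2\le2.19/1.90$, that is, $\bar f\le0.074$.

We use $\bar f\le0.08$ to allow for the precision of the inputs and their different scale choices. Then

$$
-0.01\le\eta\le0.18,\qquad 0\le\zeta\le0.05 . \tag{19}
$$

### 4.2 The 2HDM type I

The change of the total rate is

$$
\delta\sigma=(\mu_{gg}-1)\,\sigma_{gg}^{\rm SM}-(1-\kappa_V^2)\,\sigma_{q\bar q}^{\rm SM} . \tag{20}
$$

This applies a common $K$-factor to all gluon-fusion terms. It also treats the top-loop part of the quark-initiated rate, which is 1–2% of the total [8], as scaling with $\kappa_V^2$.

Ref. [5] considers the region $1.1\le\tan\beta\le1.6$, $0.87\le\kappa_t\le1.02$ and $\kappa_V\ge0.98$. The first three rows of Tab. 1 lie in this region. The fourth is the benchmark used there for distributions.

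| $\tan\beta$ | $c$ | $\kappa_t$ | $\mu_{gg}^\kappa$ (no $A$) | $\mu_{gg}$, Eq. (16) | $\mu_{gg}$, Eq. (19) | $\delta\sigma$ [fb] | Additive term of [5] [fb] |
|---|---|---|---|---|---|---|---|
| 1.6 | −0.18 | 0.871 | 1.08 | 0.70–0.82 | 0.72–0.76 | −59 to −54 | +5.5 |
| 1.1 | −0.13 | 0.873 | 1.10 | 0.70–0.83 | 0.73–0.77 | −47 to −42 | +6.1 |
| 1.1 | +0.02 | 1.018 | 0.98 | 1.02–1.05 | 1.036–1.043 | +4 to +5 | +0.14 |
| 1.1 | +0.13 | 1.110 | 0.88 | 1.15–1.32 | 1.23–1.28 | +15 to +22 | +6.1 |

*Table 1: $Zh$ production at 13 TeV for $m_A=95$ GeV. The column $\delta\sigma$ uses Eqs. (19) and (20).*

For $c<0$ the model predicts a deficit, and Eq. (16) alone establishes its sign. It reaches 6.1–6.6% of the total rate. This is too small to give a limit today, but it is comparable to the HL-LHC precision.

The change is not just an effect of the modified $h$ couplings. In the second row, adding the pseudoscalar diagram at fixed $\kappa_t$ and $\kappa_V$ lowers the rate by 41–46 fb. Its square alone is $+6.1$ fb.

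The standard parametrization $\mu_{gg}^\kappa$ therefore cannot be used in such a model. Near alignment its slope in $\kappa_t$ is $-0.96$, whereas Eq. (17) gives a slope between $+1.98$ and $+2.36$.

Single Higgs production by gluon fusion also scales with $\kappa_t^2$, while $Wh$ production scales with $\kappa_V^2$. The signal strengths in any one Higgs decay channel thus obey the parameter-free relation

$$
\mu_{Zh}=0.86\,\mu_{Wh}+0.14\,\mu_{ggh} . \tag{21}
$$

By Eq. (19), the remainder is below 0.7% of the SM rate for $|x|\le0.12$.

### 4.3 The 2HDMS

If both pseudoscalars lie below the $Zh$ threshold, Eq. (1) applies directly. It then gives a bound no weaker than that of the 2HDM at the larger of the two masses.

If only $a_1$, at 95 GeV, lies below threshold, we can still isolate its effect. To first order in the coupling deviations, its diagram changes the rate by

$$
2(p+\eta)\,x_1\,\sigma_{gg}^{\rm SM}=(0.36\text{–}0.41)\,x_1\ {\rm pb}.
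$$

The additive term is $0.44\,x_1^2$ pb. Singlet mixing thus suppresses the effect linearly in $x_1$, not quadratically.

## 5 Constraints for generic $m_A$

### 5.1 General evaluation

For $m_A=100$, 125 and 150 GeV, the right-hand side of Eq. (1) is at most $0.36|x|$, $0.66|x|$ and $1.21|x|$, respectively. Closer to threshold one can use $f\le(1+f)\,m_A^2/s_0$, which gives the finite bound

$$
\|P\mathcal T\|^2\le(m_A^2/s_0)^2\,\sigma_A .
$$

For $m_A>m_h$, resonant production with $A\to Z^*h$ [17] is a separate contribution, which we do not include.

Above threshold, Eq. (7) remains valid with

$$
P=x\Big[\frac{s}{s-m_A^2+im_A\Gamma_A}-1\Big].
$$

Eq. (12) fixes the sign of the interference term for all $s<4m^2$. Away from the peak it is the sign of $\kappa_tx\,(s-m_A^2)$.

For any mass and width, the triangle inequality gives $\sqrt{\sigma_{gg}}\ge\sqrt{\sigma_A}-\sqrt{\mu_{gg}^\kappa\sigma_{gg}^{\rm SM}}$. Take the allowed excess to be $\Delta=0.28$ pb, with the same acceptance assumption as in Ref. [5]. A point is then excluded, whatever the interference, if

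$$
\sqrt{\sigma_A}>\sqrt{\mu^\kappa_{gg}\,\sigma_{gg}^{\rm SM}}+\sqrt{\Delta+\sigma_{gg}^{\rm SM}+(1-\kappa_V^2)\,\sigma_{q\bar q}^{\rm SM}} . \tag{22}
$$

Near alignment, $\sigma_A>1.0$ pb is sufficient.

### 5.2 $A\to Zh$ constraints for a 2HDM type I

Ref. [5] rescales $\sigma_A$ with $c^2\cot^2\beta$. For a resonance the total width must be rescaled as well. This is the standard narrow-width treatment, but it changes the limits considerably.

Suppose that decays into other new scalars are closed. The production rate and all partial widths except $\Gamma(A\to Zh)\propto c^2$ then scale with $\cot^2\beta$. Let $\sigma_0$ and $B_0$ be the cross section and the $Zh$ branching ratio at $\tan\beta=1$ and $c=0.1$. Then

$$
\sigma_A=\frac{\sigma_0}{B_0\tan^2\beta+(1-B_0)\,(0.1/c)^2}. \tag{23}
$$

The two benchmarks that Ref. [5] simulates directly, at $m_A=300$ GeV, $\tan\beta=1.1$ and 14 TeV, test this formula. Their table gives $\sigma_0=22.9$ pb, including $K=2$. Their value of 0.155 pb at $c=0.005$ fixes $B_0=0.63$. Eq. (23) then predicts 29.1 pb at $c=0.4$, where they find 29.4 pb. Rescaling with $c^2\cot^2\beta$ would give about 300 pb.

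At 13 TeV, $\sigma_0=19.7$ pb, and we obtain the limits in Tab. 2.

| $\tan\beta$ | 1 | 3 | 5 | 8 |
|---|---|---|---|---|
| Rescaling of [5], $\sigma_A>0.28$ pb | 0.012 | 0.036 | 0.060 | 0.095 |
| Eq. (23), $\sigma_A>0.28$ pb | 0.007 | 0.008 | 0.008 | 0.011 |
| Eq. (23), $\sigma_A>1.0$ pb | 0.014 | 0.016 | 0.031 | none |

*Table 2: Lower edge of the excluded range of $|c|$ for $m_A=300$ GeV. The normalization and the reference width are inherited from Ref. [5]. The last row allows for maximally destructive interference.*

With the same criterion as Ref. [5], the limit on $|c|$ is up to eight times stronger. On the other hand, the exclusion at this mass ends at $\tan\beta\simeq10.6$, well below the value of 35 reported there.

## 6 Differential distributions

For a light pseudoscalar, the $\kappa_t^2$ scaling also holds at fixed invariant mass. For $371\ {\rm GeV}\le m_{Zh}\le100$ TeV, the last factor in Eq. (14) is below 2.2. If $m_A^2\le z+w$, then $\Sigma\le s-m_A^2$, and so

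$$
\bigg|\sqrt{\frac{d\sigma_{gg}/dm_{Zh}}{d\sigma_{gg}^{\rm SM}/dm_{Zh}}}-|\kappa_t|\bigg|\le\frac{2.2\,m_A^2}{4m^2-z-w}\,|x| . \tag{24}
$$

For the $A_{95}$ the right-hand side is $0.21|x|$. No assumption on the luminosity is needed here.

In any bin where $s\ge s_{\min}$, the cross section of the remainder $P\mathcal T$ is at most $(m_A^2/s_{\min})^2$ times $\sigma_A$ in that bin. At LO, the cuts $p_T>150$ GeV and $p_T>250$ GeV correspond to $\sqrt{s_{\min}}\simeq371$ GeV and 546 GeV. For the $A_{95}$, the factors are 0.43% and 0.09%. The boosted gluon-fusion spectrum is therefore essentially the SM one multiplied by $\kappa_t^2$.

## 7 Conclusions

We have written the spin-0 wave of $gg\to Zh$ as a sum of positive terms below the top threshold, and found its absorptive part in closed form above it. Together with a coupling sum rule, this gives Eq. (1). In any CP-conserving doublet–singlet model with light pseudoscalars, the gluon-fusion rate follows $\kappa_t^2$ up to a controlled remainder, for every non-increasing gluon luminosity.

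For the $A_{95}$ of the 2HDM type I, the effect on $Zh$ production is linear in $\cos(\beta-\alpha)$. It can be a deficit about ten times larger than the excess given by the squared pseudoscalar diagram. It does not yet constrain the model, but it implies the relation (21) and invalidates the usual coupling parametrization of $gg\to Zh$. For heavier pseudoscalars we have corrected the width dependence of the inclusive limits, and given an exclusion criterion that holds for any interference.

Our bounds hold at LO in QCD with top loops only. Eq. (2) cancels the same terms at higher orders, since the Goldstone boson and the pseudoscalars couple to the same top-quark operator. However, real emission then adds transverse $Z$ exchange, which scales with $\kappa_V$ and which we have not bounded. The existing NLO ingredients [18] could be used to quantify it.

## Appendix A: Derivation of Eq. (11)

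From $\lambda=s(\Sigma-\nu)$ and $4zw=\Sigma^2-\lambda$ we have

$$
1-\frac{s\Sigma}{\lambda}=-\frac{s\nu}{\lambda},\qquad \frac{4szw}{\lambda}=\frac{s\Sigma\nu}{\lambda}-z-w .
$$

Inserting Eq. (9) into Eq. (10) then gives

$$
\frac{\Phi}{m^2}=\Big\langle(4m^2-z-w)D+\Big(2m^2-\frac{\nu N}{\lambda}\Big)D'+\frac\nu\lambda\,Y\Big\rangle, \tag{A.1}
$$

where

$$
Y=s\Sigma D-2sI_4-2(t-z)I_1-2(t-w)I_3 .
$$

Write $[X]=\int d\alpha\,X/(m^2-Q)^2$ and $\partial_i=\partial/\partial\alpha_i$. Integrating $(\partial_i-\partial_j)(m^2-Q)^{-1}$ over the simplex gives $[\partial_iQ]-[\partial_jQ]=I_j-I_i$. For $j=2$ we have $\partial_2Q=t\alpha_4$, so

$$
I_i=I_2+tE-[\partial_iQ].
$$

Using $\sum_i\alpha_i=1$, one finds

$$
s\,\partial_4Q+(t-z)\,\partial_1Q+(t-w)\,\partial_3Q=st-\alpha_4\,(t\Sigma+2zw).
$$

Moreover $s+2t-z-w=\Sigma+2t=t-u$. Substituting these relations,

$$
Y=(t-u)(sD-2I_2)-2E\big[t\Sigma+2zw+t(t-u)\big]=(t-u)(sD-2I_2)+4NE .
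$$

The integral $I_2$ does not depend on $t$, so it drops out of the angular average. Since $t-u=\sqrt\lambda\cos\theta$, an integration by parts in $\cos\theta$ gives $\langle(t-u)D\rangle=\langle N\,\partial_tD\rangle$. Hence

$$
\langle Y\rangle=\big\langle N\,(s\,\partial_tD+4E)\big\rangle .
$$

With $N/\lambda=\frac14\sin^2\theta$, Eq. (A.1) becomes Eq. (11).

## Appendix B: The $t\bar t$ cut

In the parity-odd $J=0$ channel, the pair on the cut is in the ${}^1S_0$ state. The factor describing $gg\to t\bar t$ is common to triangle and box. The ratio of their absorptive parts is therefore the ratio of the top-exchange and Goldstone-exchange tree amplitudes for $t\bar t({}^1S_0)\to Zh$.

Let $p_1,p_2$ be the quark momenta and $K=p_1+p_2$. Let $p_Z$ and $\varepsilon$ be the momentum and the longitudinal polarization of the $Z$. We measure amplitudes in units of $m\,m_Z/v^2$.

For Goldstone exchange, the trace is ${\rm Tr}[(\not p_1+m)\gamma_5(\not p_2-m)\gamma_5]=-2s$. The vertex is $2\varepsilon\cdot K=\sqrt\lambda/m_Z$ and the propagator is $1/s$. The modulus of the amplitude is thus $2\sqrt\lambda/m_Z$.

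For top exchange only the axial coupling, of strength $1/2$, contributes, and the two diagrams are equal after angular averaging. The denominator is

$$
d=(p_1-p_Z)^2-m^2=-\tfrac12\big(\Sigma-\beta_t\sqrt\lambda\cos\vartheta\big),
$$

where $\vartheta$ is the angle between $p_1$ and $p_Z$. The numerator is

$$
\begin{aligned}
{\rm Tr}\big[(\not p_1+m)\not\varepsilon\gamma_5(\not p_1-\not p_Z+m)(\not p_2-m)\gamma_5\big]&=4\big[(\varepsilon\cdot p_1)(s-p_Z\cdot K)-(\varepsilon\cdot K)(2m^2-p_Z\cdot p_1)\big]\\
&=-\frac{2s\Sigma\,d+4(szw+m^2\lambda)}{m_Z\sqrt\lambda}.
\end{aligned}
$$

The second line uses

$$
p_Z\cdot p_1=\frac{z-d}{2},\qquad \varepsilon\cdot p_1=-\frac{z(s+w-z)+(s+z-w)\,d}{2m_Z\sqrt\lambda}.
$$

The angular average of $1/d$ is $-2\mathcal A/\Sigma$. Gauge invariance requires the leading high-energy terms of the two amplitudes to cancel. Their moduli indeed agree in that limit, and this fixes the relative sign. We obtain

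$$
\rho=1-\frac{s\Sigma}{\lambda}+\frac{4(szw+m^2\lambda)}{\lambda\Sigma}\,\mathcal A . \tag{B.1}
$$

For $\mathcal A=1$ the right-hand side equals $(4m^2-z-w)/\Sigma$, which gives Eq. (13).

Finally, the only terms of Eq. (9) with a cut in the physical region have

$$
{\rm Im}\,I_4=\frac{\pi L}{s},\qquad \langle{\rm Im}\,D\rangle=\frac{2\pi L\,\mathcal A}{s\Sigma}.
$$

Inserting these into Eq. (10) reproduces Eq. (B.1). This fixes the coefficient in Eq. (10), and independently checks the coefficients of $I_4$ and $D$ in Eq. (9).
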